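\documentclass[11pt]{article}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{enumitem}
\usepackage[margin=1.0in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{Claim}[theorem]{Claim}
\newtheorem{Proposition}[theorem]{Proposition}
\newtheorem*{starthm}{Theorem $\star$}

\title{Covering invariant sets of diagonal endomorphisms with tubes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Fraser asked whether every Bedford-McMullen carpet, other than the unit square, can be covered by strips of arbitrarily small total width. We show that the answer is negative. For bases $m>n$ with $n\nmid m$ we determine exactly which carpets admit such covers: those whose digit set misses a product $A\times B$ with $|A|/m+|B|/n>1$. This criterion fails for every pair of bases with $n\mid m$. The proof uses a finite scale version of Host's equidistribution Theorem for measures on lines. We also find explicit self affine measures on $\mathbb{R}^d$, of dimension arbitrarily close to $d-k$, whose projections to all $(d-k)$-planes have uniformly bounded densities.
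\end{abstract}

\section{Introduction}
For an integer $m\geq 2$ write $[m]=\lbrace 0,...,m-1\rbrace$, and let $T_m$ denote multiplication by $m$ on $\mathbb{T}=\mathbb{R}/\mathbb{Z}$, which we identify with $[0,1)$. We write $m\not\sim n$ when $\frac{\log n}{\log m}\notin\mathbb{Q}$. A tube of width $w$ in $\mathbb{R}^d$, $d\geq 2$, is the $\frac w2$-neighbourhood of a line. A set is \textit{tube-null} if for every $\epsilon>0$ it can be covered by countably many tubes whose widths satisfy
$$\sum_i w_i^{d-1}<\epsilon.$$
This paper is about what becomes of the following Theorem of Py\"or\"al\"a, Shmerkin, Suomala and Wu when the coordinates are expanded at different rates.

\begin{starthm}[\cite{PSSW}]
Every proper closed subset of $\mathbb{T}^d$ that is invariant under $T_m\times\cdots\times T_m$ is tube-null.
\end{starthm}

Tube-null sets were introduced by Carbery, Soria and Vargas \cite{CSV}, who showed that they are sets of divergence in the localisation problem for spherical Fourier means. Here is some of what is known about them:
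\begin{enumerate}
\item Sets of $\sigma$-finite $(d-1)$-dimensional Hausdorff measure are tube-null. There are rotationally invariant sets of any dimension above $d-\frac12$ that are not \cite{CSV}.

\item Shmerkin and Suomala \cite{SS} gave a random construction of sets that are not tube-null, in every dimension down to $d-1$.

\item Harangi \cite{Harangi} proved that the Koch curve is tube-null. By Theorem $\star$, so is the Sierpi\'nski carpet.
\end{enumerate}

The basic non-conformal invariant sets are the Bedford-McMullen carpets. Given integers $m>n\geq2$ and a digit set $\emptyset\neq\Gamma\subseteq[m]\times[n]$, the corresponding carpet is
$$F=\left\lbrace \sum_{j=1}^\infty \left(\frac{a_j}{m^j},\frac{b_j}{n^j}\right):\quad (a_j,b_j)\in\Gamma\right\rbrace,$$
and its image in $\mathbb{T}^2$ is $T_m\times T_n$ invariant. Fraser (\cite{Fraser}, Question 8.5) observed that the method of \cite{PSSW} does not apply to these sets, and asked whether $F$ is always tube-null if it is not the whole square.

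Our main result answers this question. Call a probability vector $p$ on $[m]\times[n]$ \textit{balanced} if both of its marginals are uniform.

\begin{theorem}\label{Theorem carpet}
Let $F$ be a Bedford-McMullen carpet with bases $m>n\geq2$ and digit set $\Gamma$.
\begin{enumerate}
\item If $n$ does not divide $m$, the following are equivalent:
\begin{enumerate}[label=(\alph*)]
\item $F$ is not tube-null.
\item Some balanced vector vanishes outside $\Gamma$.
\item $\frac{|A|}{m}+\frac{|B|}{n}\leq1$ whenever $A\subseteq[m]$, $B\subseteq[n]$ and $(A\times B)\cap\Gamma=\emptyset$.
\item $F$ carries a probability measure whose orthogonal projections to lines are all absolutely continuous, with densities bounded by a common constant.
\end{enumerate}
\item If $n$ divides $m$ and $\Gamma$ is the graph of an $\frac mn$-to-one map $[m]\to[n]$, then (b) holds but $F$ is tube-null.
\end{enumerate}
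\end{theorem}

For example, let $m=3$ and $n=2$. The carpet with digits $(0,0),(1,1),(2,0)$ is tube-null, and the carpet with digits $(0,0),(1,0),(1,1),(2,1)$ is not. By part (2), the divisibility assumption in part (1) cannot be relaxed for any pair of bases.

Our second result needs no arithmetic assumption and holds in every dimension, at the price of a non-degeneracy condition. Let $m_1,...,m_d\geq2$ be distinct integers, let $\Lambda=\mathrm{diag}(m_1,...,m_d)$, and let $p$ be a probability vector on $\prod_i[m_i]$. The self affine measure $\mu_p$ is the law of $\sum_{j\geq1}\Lambda^{-j}\gamma_j$, where the $\gamma_j$ are independent with law $p$. For $1\leq k\leq d-1$, call $p$ \textit{$k$-balanced} if its marginal on any $d-k$ coordinates is uniform. In this case, for $I\subseteq\lbrace1,...,d\rbrace$ with $|I|=k$, the \textit{$I$-fibres} of $p$ are the conditional laws of the coordinates in $I$ given the other coordinates. We regard them as measures on $\mathbb{R}^I$, and call them \textit{non-degenerate} if none is supported on an affine hyperplane of $\mathbb{R}^I$. For $k=1$ this means that each of them has at least two atoms.

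\begin{theorem}\label{Theorem sponge}
Suppose that $p$ is $k$-balanced, and that its $I$-fibres are non-degenerate for every $I$ with $|I|=k$. Then the orthogonal projections of $\mu_p$ to $(d-k)$-dimensional subspaces are all absolutely continuous, with densities bounded by a common constant. In particular, if $k=1$ then no set of positive $\mu_p$ measure is tube-null.
\end{theorem}

To get small examples, take a prime $q\geq d$ and let $m_i=(i+1)q$. Let $p$ be uniform on the digits that are congruent modulo $q$ to $(f(1),...,f(d))$ for some polynomial $f\in\mathbb{F}_q[x]$ of degree less than $d-k$. By interpolation $p$ is $k$-balanced, and the support of each fibre is a product of sets with at least two elements. There are $(d+1)!\,q^{d-k}$ digits, so the support of $\mu_p$ has dimension at most
$$\frac{\log\left((d+1)!\,q^{d-k}\right)}{\log 2q},$$
which tends to $d-k$ as $q\to\infty$. For $k=1$ these are, to our knowledge, the first explicit sets of dimension close to $d-1$ that are not tube-null. Explicit singular self similar measures on $\mathbb{R}^3$ with absolutely continuous projections to all lines were recently found by Algom, Rodriguez Hertz and Wang \cite{ARW}, by a different method based on spectral gaps for rotations.

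When $n\mid m$ our classification is not complete. Condition (b) is always necessary for (a). It is sufficient if the balanced vector has two atoms in every column (Theorem \ref{Theorem sponge}), or if $m\not\sim n$ and it has two atoms in some column (Proposition \ref{Prop main}). Apart from the graphs in Theorem \ref{Theorem carpet} part (2), we do not decide the remaining carpets with $n\mid m$.

Let us describe the method. Non-principal lines are flattened by $T_m\times T_n$, and, as in Algom \cite{Algom20, Algom19}, measures on them obey equidistribution Theorems in the spirit of Host \cite{Host}; an estimate of this kind enters in Theorem \ref{Theorem carpet} part (1). We follow, level by level, the normalized mass of the cells that meet a given line. At most levels the line is almost parallel to an axis in the coordinates of a cell. Since $p$ is balanced, the mass can then grow only in those cells where the line crosses a new grid line. If the fibres are non-degenerate these cells carry a summable share of the mass, which proves Theorem \ref{Theorem sponge}.

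In Theorem \ref{Theorem carpet} some columns may contain a single atom, and a steep line that keeps running through such columns can gain mass repeatedly. This is how part (2) is proved. For part (1) we show that on a steep line, randomness in the base $n$ digits of $y$ forces the base $m$ digits of $x$ to visit the other columns, and these visits supply the randomness for the next digits of $y$. The results of \cite{Algom20} are asymptotic and use typical lines, whereas we need a bound for every line. So we prove the required estimate directly, combining the Fourier argument of Cassels \cite{Cassels} and Schmidt \cite{Schmidt} with the martingale argument of Hochman and Shmerkin \cite{HS, Hochman}.

\medskip
\textbf{Organization} Section \ref{Section pre} sets up notation and reduces density bounds to sums over cells. Theorem \ref{Theorem sponge} is proved in Section \ref{Section sponge}, and Theorem \ref{Theorem carpet} in Section \ref{Section carpet}.

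\section{Preliminaries}\label{Section pre}
Lebesgue measure is denoted by $\lambda$, the distance from $s$ to $\mathbb{Z}$ by $\Vert s\Vert$, and $e(s)=\exp(2\pi i s)$. Positive constants $c,C$, and those implicit in $O(\cdot)$, depend only on the bases and on $p$, and may change from line to line.

\subsection{Cells and their weights}
Let $p$ be $k$-balanced and let $\mu=\mu_p$. A \textit{cell} of level $j$ is a box $\Lambda^{-j}(v+[0,1)^d)\subseteq[0,1)^d$ with $v\in\mathbb{Z}^d$. Each coordinate is uniformly distributed under $\mu$, so the boundaries of cells are null, and $\mu(Q)$ is the product of the values of $p$ on the $j$ digits of $Q$.

Let $|I|=k$. Write $m_I=\prod_{i\in I}m_i$, and similarly for the complement $I^c$. An \textit{$I$-column} of level $j$ is the union of all the cells of level $j$ that have a given projection to $\mathbb{R}^{I^c}$. The \textit{weight} of a cell $Q$ of level $j$ is
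$$w_I(Q)=m_{I^c}^{\,j}\cdot\mu(Q).$$
Cells of weight zero will be ignored. Suppose that $\mathcal{C}$ is an $I$-column of level $j+r$ that meets $Q$. As $Q'$ runs over the cells of level $j+r$ in $Q\cap\mathcal{C}$, the ratios $w_I(Q')/w_I(Q)$ form a probability vector, which is the product of $r$ $I$-fibres. In particular,
\begin{equation}\label{Eq conservation}
\sum_{Q'\subseteq Q\cap\mathcal{C}}w_I(Q')=w_I(Q).
\end{equation}

Let $P$ be an affine $k$-plane. We say that $Q$ \textit{splits} if $P\cap Q$ meets more than one $I$-column of level $j+1$. By \eqref{Eq conservation}, the cells $Q'\subseteq Q$ of level $j+1$ satisfy
\begin{equation}\label{Eq children}
\sum_{Q'\cap P\neq\emptyset}w_I(Q')\leq
\begin{cases}
w_I(Q)&\text{if } Q\text{ does not split},\\
m_{I^c}\cdot w_I(Q)&\text{in any case}.
\end{cases}
\end{equation}

\subsection{Planes and densities of projections}
Let $\Delta_I$ be the absolute value of the Jacobian of the coordinate projection $P\to\mathbb{R}^I$, so that $\sum_{|I|=k}\Delta_I^2=1$. Define
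$$\omega_j=\max_{|I|=k}\ \Delta_I\cdot m_{I^c}^{-j},$$
which depends only on the direction of $P$. We call $I$ \textit{dominant} at level $j$ if it attains the maximum. The levels at which a given $I$ is dominant form an interval. If $I$ is dominant at level $j$ then $P$ is a graph over $\mathbb{R}^I$, given by
\begin{equation}\label{Eq graph}
x_b=s_b+\sum_{a\in I}t_{ba}x_a\quad(b\notin I),\qquad\text{where}\quad |t_{ba}|\left(\frac{m_b}{m_a}\right)^j\leq1.
\end{equation}
Indeed, $|t_{ba}|=\Delta_{I'}/\Delta_I$, where $I'$ is obtained from $I$ by replacing $a$ with $b$.

\begin{Claim}\label{Claim density}
Let $\nu$ be a finite measure on $[0,1)^d$ and let $V$ be a $k$-dimensional subspace. Suppose that for all large $j$, for every translate $P$ of $V$, the cells of level $j$ that meet $P$ have total $\nu$ measure at most $C\omega_j$. Then the projection of $\nu$ to $V^\perp$ has a density bounded by $C$.
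\end{Claim}
\begin{proof}
Let $\nu_j$ be obtained by spreading the mass $\nu(Q)$ uniformly over each cell $Q$ of level $j$. If $I$ is dominant at level $j$, the $k$-volume of $P\cap Q$ is at most $m_I^{-j}/\Delta_I=\lambda(Q)/\omega_j$. By Fubini's Theorem the projection of $\nu_j$ has density at most $C$. This bound passes to the weak limit $\nu$.
\end{proof}

If $k=1$ and the conclusion holds for all $V$ with the same $C$, then the $\nu$ measure of a tube of width $w$ is at most a constant times $w^{d-1}$. Hence no set of positive $\nu$ measure is tube-null.

\subsection{The rotation by a ratio of logarithms}
If $m\not\sim n$ then, by the theory of linear forms in logarithms (\cite{Baker}, Theorem 3.1), we have $\Vert q\frac{\log m}{\log n}\Vert\geq c\,q^{-C}$ for all $q\geq1$. The discrepancy bound for rotations of finite type (\cite{KN}, Chapter 2, Theorem 3.2) then gives the following.

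\begin{theorem}\label{Theorem discrepancy}
If $m\not\sim n$ there is some $\kappa>0$ such that for every interval $E\subseteq[0,1)$ and every $N\geq1$, the proportion of $0\leq j<N$ for which the fractional part of $j\frac{\log m}{\log n}$ lies in $E$ is $\lambda(E)+O(N^{-\kappa})$.
\end{theorem}

\section{On the proof of Theorem \ref{Theorem sponge}}\label{Section sponge}
\subsection{Mass along a plane with a fixed dominant set}
In this subsection $p$ is $k$-balanced, and $I$ is one set of size $k$ whose fibres are non-degenerate.

\begin{Claim}\label{Claim hyperplane}
There is some $0<\rho<1$ with the following property. Let $Q$ be a cell of level $j$, let $\mathcal{C}$ be an $I$-column of level $j+r$, and let $H$ be an affine hyperplane of $\mathbb{R}^I$. Then the cells of level $j+r$ in $Q\cap\mathcal{C}$ whose projection to $\mathbb{R}^I$ meets $H$ have total weight at most $C\rho^r w_I(Q)$.
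\end{Claim}
\begin{proof}
After rescaling, $Q$ is the unit cube. Let $\Lambda_I$ be the restriction of $\Lambda$ to $\mathbb{R}^I$. By non-degeneracy there is some $\sigma>0$ such that, if $D$ is the support of an $I$-fibre, then $\Lambda_I^{-1}D$ is not contained in the $\sigma$-neighbourhood of any hyperplane. Fix $r_0$ with $\sqrt k\,2^{-r_0}<\sigma$.

Consider the cells of level $r_0$ in $\mathcal{C}$ with prescribed digits in places $2,...,r_0$. Their projections are the translates of one box, of diameter less than $\sigma$, by a set $\Lambda_I^{-1}D$ as above. So one of them misses $H$. Thus for $r=r_0$ the total weight is at most $1-c$, where $c$ is the smallest positive entry of an $I$-fibre. Now iterate.
\end{proof}

\begin{Claim}\label{Claim regime}
Let $P$ be an affine $k$-plane for which $I$ is dominant at all levels $j_0\leq j\leq j_1$, and let $Q_0$ be a cell of level $j_0$. Then the cells of level $j_1$ in $Q_0$ that meet $P$ have total weight at most $C w_I(Q_0)$.
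\end{Claim}
\begin{proof}
Let $W_j$ be the total weight of the cells of level $j$ in $Q_0$ that meet $P$. Let $\beta$ be the largest of the ratios $m_a/m_b$ that are smaller than $1$, let $m_*=\max_i m_i$, and fix $0<c_0\leq1$ with $\beta m_*^{c_0}\leq1$. For $j_0\leq j<j_1$ put
$$u=\min\lbrace j-j_0,\ j_1-j\rbrace,\qquad r=r(j)=\lfloor c_0u\rfloor.$$
The bases are distinct, so by using \eqref{Eq graph} at level $j_0$ if $m_b<m_a$, and at level $j_1$ if $m_b>m_a$, we get $|t_{ba}|(m_b/m_a)^j\leq\beta^u$. Hence, if $\tilde Q$ is a cell of level $j-r$ and $b\notin I$, the coordinate $x_b$ varies on $P\cap\tilde Q$ by at most
\begin{equation}\label{Eq variation}
\sum_{a\in I}|t_{ba}|\,m_a^{r-j}\leq k\beta^um_*^r\,m_b^{-j}\leq k\,m_b^{-j}.
\end{equation}

Suppose that a cell $Q\subseteq\tilde Q$ of level $j$ splits. Since $P\cap Q$ is convex, some coordinate $x_b$, $b\notin I$, is not constant on it and takes there a value $v\in m_b^{-j-1}\mathbb{Z}$. So the projection of $Q$ to $\mathbb{R}^I$ meets the hyperplane $s_b+\sum_at_{ba}x_a=v$. By \eqref{Eq variation}, given $\tilde Q$ there are $O(1)$ choices for this hyperplane, and $O(1)$ choices for the $I$-column of level $j$ that contains $Q$. By Claim \ref{Claim hyperplane}, the splitting cells of level $j$ in $\tilde Q$ have total weight at most $C\rho^rw_I(\tilde Q)$. Summing over $\tilde Q$ and using \eqref{Eq children},
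$$W_{j+1}\leq W_j+C\rho^{r(j)}W_{j-r(j)}.$$
Therefore $W_{j_1}\leq W_{j_0}\prod_j(1+C\rho^{r(j)})$. Each value of $u$ occurs at most twice, so the product is bounded independently of $j_0,j_1$ and $P$.
\end{proof}

\subsection{Proof of Theorem \ref{Theorem sponge}}
Fix an affine $k$-plane $P$, and let $S_j$ be the total $\mu$ measure of the cells of level $j$ that meet it. Then $S_0/\omega_0\leq\binom dk^{1/2}$. The levels can be partitioned into at most $\binom dk$ intervals, on each of which a single $I$ is dominant. On such an interval $S_j/\omega_j=m_{I^c}^{\,j}S_j/\Delta_I$, so by Claim \ref{Claim regime} this ratio grows by at most a constant factor. The same is true when we pass from one interval to the next, since $S_{j+1}\leq S_j$ and $\omega_{j+1}\geq\omega_j/\det\Lambda$. Thus $S_j\leq C\omega_j$ for all $j$ and $P$, and the Theorem follows from Claim \ref{Claim density}. \qed

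\section{On the proof of Theorem \ref{Theorem carpet}}\label{Section carpet}
We now work in the plane, with base $m$ on the $x$-axis and base $n<m$ on the $y$-axis. Given a balanced vector $p$ and $a\in[m]$, let $p_a(b)=m\cdot p(a,b)$, a probability vector on $[n]$. We call the digit $a$ \textit{branching} if $p_a$ has at least two atoms. The main step is the following Proposition.

\begin{Proposition}\label{Prop main}
Suppose that $m\not\sim n$, and that $p$ is balanced and has a branching digit. Then there is a Borel set $G\subseteq[0,1)$ with $\lambda(G)>0$ such that the projections of $\mu_p|_{G\times[0,1)}$ to lines have uniformly bounded densities.
\end{Proposition}

\textbf{Proof of Theorem \ref{Theorem carpet} part (1) assuming Proposition \ref{Prop main}} Join a source to each $a\in[m]$ with capacity $\frac1m$, join each $b\in[n]$ to a sink with capacity $\frac1n$, and join $a$ to $b$ with infinite capacity if $(a,b)\in\Gamma$. Condition (b) says that there is a flow of value $1$. The finite cuts correspond to pairs with $(A\times B)\cap\Gamma=\emptyset$, and have capacity $2-\frac{|A|}m-\frac{|B|}n$. So (b) and (c) are equivalent by the max-flow min-cut Theorem.

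Suppose that (b) fails. Let $(a_j,b_j)$ be any sequence in $\Gamma$. If both $(a_j)$ and $(b_j)$ had uniform digit frequencies, any limit point of the empirical distributions of the pairs would be a balanced vector on $\Gamma$. Hence $F\subseteq(E_1\times\mathbb{R})\cup(\mathbb{R}\times E_2)$ for some Lebesgue null sets $E_1,E_2$, and $F$ is tube-null. So (a) implies (b).

Suppose that (b) holds, with the vector $p$. If no digit were branching then every entry of $p$ would be $0$ or $\frac1m$, and summing over a row would give $n\mid m$. Also $m\not\sim n$, since otherwise $m$ and $n$ are powers of one integer and again $n\mid m$. So Proposition \ref{Prop main} gives (d), as $\mu_p(G\times[0,1))=\lambda(G)>0$. Finally, (d) implies (a) by the remark after Claim \ref{Claim density}. \qed

\subsection{Equidistribution on a line at a finite scale}
In this subsection and the next we work under the assumptions of Proposition \ref{Prop main}. Put
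$$\theta=\frac{\log n}{\log m}\in(0,1),\qquad\epsilon=\frac1{2m},\qquad R(N)=\lfloor(\log N)^{1/3}\rfloor.$$
Let $\mathbf a=a_1...a_N$ be a word over $[m]$, and let $M=R(N)^2$. We call $i\in\lbrace0,...,N-1\rbrace$ \textit{poor} for $\mathbf a$ if $i+M>N$, or if fewer than $\epsilon M$ of the digits $a_{i+1},...,a_{i+M}$ are branching. The \textit{defect} $\delta(\mathbf a)$ is the proportion of poor indices.

The next Claim is our version of Host's Theorem. It will be applied an unbounded number of times in succession, so it matters that the coefficient of $\delta(\mathbf a)$ is exactly $1$.

\begin{Claim}\label{Claim Host}
There is some $c_1>0$ such that the following holds for all large $N$, where $\eta(N)=\exp(-c_1(\log N)^{1/3})$. Let $\mathbf a\in[m]^N$, let $b_1,...,b_N$ be independent with $b_h\sim p_{a_h}$, and let
$$X=\alpha+\tau\sum_{h=1}^Nb_hn^{-h},\qquad\text{where }\alpha\in\mathbb{R},\quad m^{-2}\leq|\tau|\leq1.$$
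Let $N'$ be an integer with $|N'-\theta N|\leq1$. Then with probability at least $1-\exp(-\sqrt N)$, for every $x$ with $|x-X|\leq n^{-N}$, the word $\mathbf a'$ formed by the first $N'$ base $m$ digits of $x\bmod1$ satisfies
$$\delta(\mathbf a')\leq\delta(\mathbf a)+\eta(N).$$
\end{Claim}
\begin{proof}
Write $R=R(N)$, $M=R^2$ and $R'=R(N')$. For large $N$ we have $R-1\leq R'\leq R$.

\textit{Step 1: a test function.} Let $U\subseteq\mathbb{T}$ be the set of points that have fewer than $\epsilon R'$ branching digits among their first $R'$ digits. A uniform digit is branching with probability at least $2\epsilon$, so $\lambda(U)\leq\exp(-2\epsilon^2R')$ by Hoeffding's inequality. Let $U_1$ and $U_2$ be the closed neighbourhoods of $U$ of radii $m^{-R'}$ and $2m^{-R'}$. Since $U$ is a union of disjoint intervals of length $m^{-R'}$, we have $\lambda(U_2)\leq5\lambda(U)$.

Let $\psi$ be the convolution of $2\cdot1_{U_2}$ with the Fej\'er kernel of degree $m^{2R}$. This kernel has mass $O(m^{-R})$ outside $[-m^{-R'},m^{-R'}]$. So $\psi$ is a trigonometric polynomial of degree at most $m^{2R}$, and
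\begin{equation}\label{Eq psi}
\psi\geq1_{U_1},\qquad|\hat\psi(q)|\leq10\lambda(U)\quad\text{for all }q.
\end{equation}

\textit{Step 2: resonant times.} Fix an integer $g$ with $\frac{6ng}{\epsilon}\,n^{1-g}\leq\frac12$. Let $E$ be the set of $\xi\in\mathbb{T}$ such that, for at least $\frac{\epsilon M}{2n}$ integers $0\leq u<M$, the base $n$ digits of $\xi$ in places $u+1,...,u+g$ are all equal. Thus
\begin{equation}\label{Eq not in E}
\xi\notin E\quad\Longrightarrow\quad\left|\lbrace0\leq u<M:\ \Vert n^u\xi\Vert<n^{-g}\rbrace\right|<\frac{\epsilon M}{2n}.
\end{equation}
A point of $E$ has $z=\lceil\frac{\epsilon M}{2ng}\rceil$ disjoint constant blocks of this kind, so
$$\lambda(E)\leq\binom Mz n^{(1-g)z}\leq\left(\frac{3M}{z}\,n^{1-g}\right)^z\leq2^{-z}.$$
Also, $E$ is a union of at most $n^{M+g}$ intervals.

Let $\lbrace\cdot\rbrace$ denote the fractional part. Call an integer $0\leq j<N'$ \textit{resonant} if
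$$v\,q\,m^{lR'}\tau\cdot n^{\lbrace j/\theta\rbrace}\bmod1\in E\quad\text{for some integers }1\leq v<n,\quad0<|q|\leq m^{2R},\quad0\leq l<R'.$$
There are $\exp(O(R))$ triples $(v,q,l)$. For each of them $\zeta=vqm^{lR'}\tau$ satisfies $m^{-2}\leq|\zeta|\leq\exp(O(M))$. So the set of $s\in[0,1)$ with $\zeta n^s\bmod1\in E$ is a union of $\exp(O(M))$ intervals, of total length $O(\lambda(E))$. By Theorem \ref{Theorem discrepancy}, the proportion of resonant $j$ is at most
$$\exp(O(R))\left(\lambda(E)+\exp(O(M))N^{-\kappa}\right)\leq\exp(-cM),$$
where we used that $R=o(M)$ and $M=o(\log N)$.

\textit{Step 3: usable times.} Let $K=\lceil1/\theta\rceil+2$ and $i(j)=\lfloor j/\theta\rfloor-M$. Call $0\leq j<N'$ \textit{usable} if:
\begin{enumerate}[label=(\roman*)]
\item $j$ is not resonant.
\item $0\leq i(j)\leq N-KM$ and $j+M\leq N'$.
\item At least $\frac34\epsilon M$ of the digits $a_{i(j)+1},...,a_{i(j)+M}$ are branching.
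\end{enumerate}
Condition (ii) fails for $O(M)$ values of $j$. If (ii) holds and (iii) fails, then every integer $i$ with $i(j)\leq i\leq i(j)+1/\theta+1$ is poor for $\mathbf a$. So the interval $[\frac j\theta-M,\frac{j+1}\theta-M)$ is covered by intervals $[i,i+1)$ with $i$ poor. The former intervals are disjoint and have length $1/\theta$, so there are at most $\theta N\delta(\mathbf a)\leq N'\delta(\mathbf a)+1$ such $j$. Altogether, the number of $j$ that are not usable is at most
\begin{equation}\label{Eq unusable}
N'\delta(\mathbf a)+N'\exp(-cM)+O(M).
\end{equation}

For usable $j$ define
$$X_j=\alpha+\tau\sum_{h\leq i(j)+KM}b_hn^{-h},$$
and let $Z_j$ be the indicator of the event that $m^{j+lR'}X_j\bmod1\in U_1$ for some $0\leq l<R'$. If $|x-X|\leq n^{-N}$ then $|x-X_j|\leq2n^{-i(j)-KM}\leq m^{-j-M}$, by the choice of $K$. If moreover $j$ is poor for $\mathbf a'$, then cutting the corresponding $(R')^2$ digits into $R'$ blocks shows that $m^{j+lR'}x\bmod1\in U$ for some $0\leq l<R'$. Since $lR'-M\leq-R'$, we conclude that
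\begin{equation}\label{Eq poor}
j\text{ is usable and poor for }\mathbf a'\quad\Longrightarrow\quad Z_j=1.
\end{equation}

\textit{Step 4: conditional Fourier coefficients.} Let $\mathcal{F}_i$ be the $\sigma$-algebra generated by $b_1,...,b_i$. Fix a usable $j$, and $q,l$ as in Step 2. Put $\xi=qm^{lR'}\tau n^{\lbrace j/\theta\rbrace}$. If $h=i(j)+M-u$ then $qm^{j+lR'}\tau n^{-h}=n^u\xi$. So by independence,
$$\left|\mathbb{E}\left(e(qm^{j+lR'}X_j)\,\middle|\,\mathcal{F}_{i(j)}\right)\right|\leq\prod_{u=0}^{M-1}\Big|\sum_{b\in[n]}p_{a_{i(j)+M-u}}(b)\,e(bn^u\xi)\Big|.$$
By (i) and \eqref{Eq not in E}, for all but $\frac12\epsilon M$ values of $u$ we have $\Vert vn^u\xi\Vert\geq n^{-g}$ for every $1\leq v<n$. By (iii), at least $\frac14\epsilon M$ of these $u$ correspond to branching digits. Taking for $v$ the difference of two atoms, we see that each such factor is at most $1-c$. So the product is at most $\exp(-cM)$, and by \eqref{Eq psi},
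$$\mathbb{E}(Z_j\,|\,\mathcal{F}_{i(j)})\leq R'\cdot10\lambda(U)\left(1+2m^{2R}\exp(-cM)\right)\leq\exp(-cR).$$

\textit{Step 5: concentration.} The variable $Z_j$ is $\mathcal{F}_{i(j)+KM}$ measurable, and $i(j+KM)\geq i(j)+KM$. Hence, as $j$ runs over the usable integers in one residue class modulo $KM$, the variables $Z_j-\mathbb{E}(Z_j|\mathcal{F}_{i(j)})$ are martingale differences bounded by $1$. By Azuma's inequality their sum exceeds $N^{4/5}$ with probability at most $\exp(-N^{3/5}/2)$. Summing over the classes, with probability at least $1-\exp(-\sqrt N)$ we have
$$\sum_{j\text{ usable}}Z_j\leq N'\exp(-cR)+KMN^{4/5}.$$
Together with \eqref{Eq unusable} and \eqref{Eq poor}, this proves the Claim.
\end{proof}

\subsection{Proof of Proposition \ref{Prop main}}
We first choose $G$. Let $\Omega_{M_0}$ be the set of $x$ that have at least $\epsilon M$ branching digits among their first $M$ digits, for every $M\geq M_0$. By the law of large numbers, $\lambda(\Omega_{M_0})\to1$ as $M_0\to\infty$. Applying the ergodic Theorem for $T_m$ to these sets, we find that for almost every $x$ the defect of its first $N$ digits tends to $0$. So there are $N_*$ and a Borel set $G$ with $\lambda(G)>0$ such that
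\begin{equation}\label{Eq G}
\text{the first }N\text{ digits of }x\text{ have defect at most }\tfrac1{10},\quad\text{for all }x\in G\text{ and }N\geq N_*.
\end{equation}

In the next Claim, columns, weights and splitting are taken with respect to the set $I$ that consists of the $y$ coordinate. Thus columns are vertical, and the cell with digits $(a_h,b_h)_{h\leq j}$ has weight $w(Q)=m^j\mu_p(Q)=\prod_hp_{a_h}(b_h)$. We call $a_1...a_j$ the \textit{word} of $Q$.

\begin{Claim}\label{Claim steep}
Let $\ell$ be the line $x=x_0+ty$, where $0<|t|\leq1$, and let $J$ be the largest integer with $|t|(m/n)^J\leq1$. Then the cells of level $J$ that meet both $\ell$ and $G\times[0,1)$ have total weight at most $C$.
\end{Claim}
\begin{proof}
\textit{Step 1: windows.} Let $L_*$ be a large constant. Define
$$L_0=J,\qquad L_{s+1}=\lceil\theta L_s\rceil,\qquad j_s=J-L_s,\qquad N_s=j_{s+1}-j_s,$$
and stop at the first $S$ with $L_S\leq L_*$. If $S=0$ then the total weight is at most $m^{L_*}$, so assume $S\geq1$. For $s<S$ we call the set of places $(j_s,j_{s+1}]$ the $s$-th \textit{window}. We have $N_s=\lfloor(1-\theta)L_s\rfloor$, and $|N_{s+1}-\theta N_s|\leq1$ for consecutive windows. Since $L_*$ is large, $L_{s+1}\leq\frac{1+\theta}2L_s$ for $s<S$, and so
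\begin{equation}\label{Eq geometric}
N_s\geq\frac{1-\theta}2\,L_*\left(\frac2{1+\theta}\right)^{S-1-s}.
\end{equation}
We take $L_*$ so large that every $N_s$ is at least $N_*$, that Claim \ref{Claim Host} applies to every $N_s$, and that $\sum_{s<S}\eta(N_s)\leq\frac1{10}$. Put $\delta_0=\frac1{10}$ and $\delta_{s+1}=\delta_s+\eta(N_s)$, so that $\delta_s\leq\frac15$.

If $Q$ is a cell of level $j\leq J$, then on $\ell\cap Q$ the coordinate $x$ varies by at most
\begin{equation}\label{Eq extent}
|t|n^{-j}\leq m^{-J+\theta(J-j)}.
\end{equation}
In particular, if $Q$ has level $j_s$ with $s<S$, then $\ell\cap Q$ meets at most two columns of level $j_{s+1}$. Using this with \eqref{Eq conservation}, and \eqref{Eq children} for the last $L_S$ levels, we get a crude bound for every cell $Q$ of level $j_s$, $s\leq S$:
\begin{equation}\label{Eq crude}
\text{the cells of level }J\text{ in }Q\text{ that meet }\ell\text{ have total weight at most }2^{S-s}m^{L_*}w(Q).
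\end{equation}

\textit{Step 2: good cells.} Call a word of length $j\in(j_s,j_{s+1}]$ \textit{good} if it is a prefix of a word of length $j_{s+1}$ whose restriction to the $r$-th window has defect at most $\delta_r$, for every $r\leq s$. The empty word is also good, and a cell is good if its word is. Every cell that contains a good cell is good. For $j\leq j_S$, let $V_j$ be the total weight of the good cells of level $j$ that meet $\ell$. We will show that
\begin{equation}\label{Eq V}
V_j\leq C\quad\text{for all }j\leq j_S.
\end{equation}

For $j\leq j_1$ the line meets at most two columns of level $j$, so $V_j\leq2$. Now let $j_1\leq j<j_S$, and write $j=j_s+uN_s$ with $s\geq1$ and $0\leq u<1$. Put
$$j^-=\max\left\lbrace0,\ \left\lceil J-\frac{J-j}\theta\right\rceil\right\rbrace=j_{s-1}+uN_{s-1}+O(1).$$
If $u\geq\frac12$ then $(j^-,j]$ contains at least half of window $s$. Otherwise it contains the last half of window $s-1$, up to $O(1)$ places. In both cases, as $L_*$ is large, it contains an interval of length at least $\frac25N$ inside a window of length $N\geq c(J-j)$.

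Let $M=R(N)^2$. For a good word, at least $\frac25N-M-\frac15N\geq\frac1{10}N$ of the blocks of length $M$ in this interval contain $\epsilon M$ or more branching digits. Each place lies in at most $M$ blocks. So a good word of length $j$ has at least $\frac{\epsilon}{10}N\geq c(J-j)$ branching digits in $(j^-,j]$.

Let $\tilde Q$ be a cell of level $j^-$. By \eqref{Eq extent}, $x$ varies by at most $m^{-j}$ on $\ell\cap\tilde Q$, so this segment has at most $m+1$ points with $x\in m^{-j-1}\mathbb{Z}$. Every splitting cell of level $j$ in $\tilde Q$ contains one of them. If such a cell is good then its weight is at most $\exp(-c(J-j))w(\tilde Q)$, because $\max_bp_a(b)<1$ for branching $a$. By \eqref{Eq children},
$$V_{j+1}\leq V_j+m(m+1)\exp(-c(J-j))\,V_{j^-}.$$
Since $\sum_{j<J}\exp(-c(J-j))$ is bounded, \eqref{Eq V} follows.

\textit{Step 3: the first bad window.} For $0\leq s\leq S-2$, let $B_s$ be the total weight of the cells of level $j_{s+2}$ that meet $\ell$ and are not good, but lie in a good cell of level $j_{s+1}$. We claim that
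\begin{equation}\label{Eq B}
B_s\leq4\exp(-\sqrt{N_s})\,V_{j_s}.
\end{equation}

Any such cell lies in a good cell $Q$ of level $j_s$ that meets $\ell$. Fix $Q$, and let $y_Q$ be the height of its lower side. There are at most two choices for the restriction $\mathbf a$ of the word to window $s$. Fix one of them, with $\delta(\mathbf a)\leq\delta_s$. The corresponding cells $Q'\subseteq Q$ of level $j_{s+1}$ are indexed by their digits $b_1,...,b_{N_s}$ in this window, and $w(Q')/w(Q)$ is the law of these digits in Claim \ref{Claim Host}. Set
$$\alpha=m^{j_{s+1}}(x_0+ty_Q),\qquad\tau=t\,m^{j_{s+1}}n^{-j_s}=t\left(\frac mn\right)^Jm^{\theta L_s-L_{s+1}}.$$
Then $m^{-2}\leq|\tau|\leq1$, and every $(x,y)\in\ell\cap Q'$ satisfies $|m^{j_{s+1}}x-X|\leq n^{-N_s}$.

Apply Claim \ref{Claim Host} with $N=N_s$ and $N'=N_{s+1}$. Outside a family of cells $Q'$ of total weight at most $\exp(-\sqrt{N_s})w(Q)$, the digits of $x$ in window $s+1$ have defect at most $\delta_{s+1}$ at every point of $\ell\cap Q'$. Such $Q'$ contribute nothing to $B_s$. Each exceptional $Q'$ contributes at most $2w(Q')$, since $\ell\cap Q'$ meets at most two columns of level $j_{s+2}$. This proves \eqref{Eq B}.

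Finally, by \eqref{Eq G}, every cell of level $j_1$ that meets $G\times[0,1)$ is good. So each cell in the statement of the Claim lies in a cell counted by $V_{j_S}$ or by some $B_s$. By \eqref{Eq crude}, \eqref{Eq V} and \eqref{Eq B}, the total weight is at most
$$C+C\sum_{s=0}^{S-2}2^{S-s}\exp(-\sqrt{N_s}),$$
which is bounded by \eqref{Eq geometric}.
\end{proof}

\textbf{Proof of Proposition \ref{Prop main}} Let $\nu=\mu_p|_{G\times[0,1)}$. Its projection to the $x$-axis has density at most $1$. For the other projections we verify the hypothesis of Claim \ref{Claim density}, for a non-vertical line $\ell$.

Let $I_x$ be the set that consists of the $x$ coordinate. The entries of an $I_x$-fibre are $n\cdot p(a,b)\leq\frac nm<1$, so these fibres are non-degenerate and Claim \ref{Claim regime} applies to $I_x$. If $\ell$ is horizontal, or has the form $x=x_0+ty$ with $|t|>1$, then $I_x$ is dominant at all levels and $\omega_j\geq n^{-j}/\sqrt2$. In this case Claim \ref{Claim regime}, with $j_0=0$, gives the required bound.

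Otherwise $\ell$ is as in Claim \ref{Claim steep}, and $\omega_J\geq m^{-J}/\sqrt2$. By that Claim, the cells of level $J$ that meet $\ell$ and have positive $\nu$ measure have total $\mu_p$ measure at most $Cm^{-J}\leq C\omega_{J+1}$. From level $J+1$ on, $I_x$ is dominant. Apply Claim \ref{Claim regime} to each cell of level $J+1$ inside these cells. For $j>J$, we find that the cells of level $j$ that meet $\ell$ have total $\nu$ measure at most
$$Cn^{-(j-J-1)}\omega_{J+1}=C\omega_j.$$
The constant does not depend on $\ell$, and the Proposition follows. \qed

\subsection{Proof of Theorem \ref{Theorem carpet} part (2)}
Let $\Gamma$ be the graph of an $\frac mn$-to-one map $\phi:[m]\to[n]$. The uniform vector on $\Gamma$ is balanced. Above every $m$-adic interval $A$ of level $j$ there is exactly one cell of level $j$ with digits in $\Gamma$. Its closure is $f_A([0,1]^2)$, where
$$f_A(x,y)=(x_A+m^{-j}x,\ y_A+n^{-j}y).$$
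Write $\pi_t(x,y)=x-ty$. Then
\begin{equation}\label{Eq rescale}
\pi_{t'}\circ f_A=\pi_{t'}(x_A,y_A)+m^{-j}\pi_t,\qquad\text{where }t'=t\,(n/m)^j.
\end{equation}
Say that $t$ is \textit{$K$-heavy} if there are a non-empty family $\mathcal{A}$ of $m$-adic intervals of a common level, of total length $\sigma$, and an open interval $W$ of length at most $\sigma/K$, such that $\pi_tf_A([0,1]^2)\subseteq W$ for all $A\in\mathcal{A}$. This is an open condition on $t$, and every $t$ is $K$-heavy for some $K>0$. We first show that $K$ can be made arbitrarily large.

The map $\phi$ is neither constant nor injective, so the differences $\phi(a)-\phi(a-1)$ are not all equal. Hence for some $1\leq a<m$,
$$D:=\frac1n\left(\phi(a)+\frac{\phi(0)}{n-1}-\phi(a-1)-\frac{\phi(m-1)}{n-1}\right)\neq0.$$
Suppose that $t$ is $K$-heavy and $tD>0$. For large $j$, let $A$ be the interval of level $j$ that ends at $\frac am$, and let $A'=A+\lfloor tDn^j\rfloor m^{-j}$. The digits of $A$ are $a-1,m-1,...,m-1$. Since $n<m$, the digits of $A'$ begin with $a$ followed by a run of zeros whose length tends to infinity with $j$. So $y_{A'}-y_A\to D$, and
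$$t_j:=\frac{m^j(x_{A'}-x_A)}{n^j(y_{A'}-y_A)}\longrightarrow t.$$
Fix $j$ so large that $t_j$ is $K$-heavy and $t_jD>0$, and let $t'=t_j(n/m)^j$. Then $\pi_{t'}(x_A,y_A)=\pi_{t'}(x_{A'},y_{A'})$, so $\pi_{t'}\circ f_A=\pi_{t'}\circ f_{A'}$ by \eqref{Eq rescale}. The union of the rescaled copies of $\mathcal{A}$ in $A$ and in $A'$ now shows that $t'$ is $2K$-heavy. As $t'D>0$, this step can be repeated.

Given any $K$, we may therefore fix a $K$-heavy $t$, with its family $\mathcal{A}$ of total length $\sigma$. The complement of $\bigcup\mathcal{A}$ in $[0,1)$ is a finite union of $m$-adic intervals. Place a rescaled copy of $\mathcal{A}$ in each of them, and continue inductively. This produces countably many disjoint copies of $\mathcal{A}$, which cover $[0,1]$ up to a null set.

By \eqref{Eq rescale}, the cells above a copy of total length $\sigma m^{-j}$ lie in one tube of width at most $\sigma m^{-j}/K$. These tubes have total width at most $1/K$. They cover $F$ apart from a set whose projection to the $x$-axis is null, and that set can be covered by vertical tubes of arbitrarily small total width. Since $K$ is arbitrary, $F$ is tube-null. \qed

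\end{document}
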